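\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{quo}[lem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\Z}{\mathbb{Z}}


\begin{document}

\title{An elementary construction of finite $p$-groups with few automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a prime $p$ and $\epsilon>0$, we exhibit arbitrarily large finite $p$-groups $G$ with $|\Aut(G)|\le |G|^{\epsilon}$. They are groups of affine maps of a truncated polynomial ring, and we bound the number of automorphisms by counting the images of generators. The case $\epsilon=40/41$ gives a short, self-contained proof of the theorem of Gonz\'alez-S\'anchez and Jaikin-Zapirain that $|G|$ need not divide $|\Aut(G)|$ for a non-abelian finite $p$-group $G$.
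\end{abstract}

\maketitle

\section{Introduction}

Does the order of a non-abelian finite $p$-group always divide the order of its automorphism group? This question, Problem 12.77 in \cite{Ko}, has a positive answer for groups of class 2 \cite{Sch, Fa}, for groups of maximal class \cite{Ot}, for groups of coclass 2 \cite{FJO} and in many other cases. In general the answer is negative. J. Gonz\'alez-S\'anchez and A. Jaikin-Zapirain \cite{GJ} proved that for every prime $p$ there are finite $p$-groups $U_i$ with
\begin{equation}\label{GJ}
\lim_{i\to\infty}|U_i|=\infty \quad\textrm{and}\quad \limsup_{i\to\infty}\frac{|\Aut(U_i)|}{|U_i|^{40/41}}<\infty .
\end{equation}
Their proof starts from T. Sato's 41-dimensional Lie algebra with non-zero center and only inner derivations \cite{Sa}. It reaches finite groups through Lazard's correspondence and the continuous cohomology of $p$-adic analytic groups. Recently Y. Gan, B. Omirov and J. Ruan \cite{GOR} found a 20-dimensional Lie algebra with the same two properties. From related Lie algebras with larger centers they obtain, for $p\ge 7$, finite $p$-groups with $|\Aut(G)|$ below any prescribed positive power of $|G|$.

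We give a direct argument which treats all primes and all exponents. It uses no Lie algebras, pro-$p$ groups or cohomology, and it depends on none of the results just quoted.

\begin{teo}\label{main}
Let $p$ be a prime and let $\epsilon>0$. There is a family $\{U_i\}$ of non-abelian finite $p$-groups such that
$$\lim_{i\to\infty}|U_i|=\infty\quad\textrm{and}\quad |\Aut(U_i)|\le |U_i|^{\epsilon}\ \textrm{ for all } i.$$
In particular, taking $\epsilon=40/41$, we have \eqref{GJ} and $|\Aut(U_i)|<|U_i|$.
\end{teo}

The proof rests on two observations.
\begin{enumerate}
\item Suppose that all but two of the generators of a group $G$ commute with each other. Once an automorphism is known on one of the commuting generators, the images of the others are confined to a single centralizer. So $\Aut(G)$ is small as soon as $G/Z(G)$ is small, this centralizer is very small modulo $Z(G)$, and there are few homomorphisms $G\to Z(G)$.
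\item Almost all monomials of degree at most $k$ in many variables have degree exactly $k$. We let a group act on polynomials of degree at most $k$ in such a way that the top degree is fixed, and then the center fills almost all of the semidirect product. A $p$th root of unity keeps the abelianization bounded.
\end{enumerate}

The plan of reducing one torsion-free object with non-trivial center modulo growing powers of $p$ comes from \cite{GJ}, and enlarging the center in order to lower the exponent appears in \cite{GOR}. The use of $\Hom(G,Z(G))$ to count central automorphisms is classical \cite{AY}, and the action of a $p$th root of unity on cyclotomic integers is familiar from $p$-groups of maximal class. What we add is the choice of groups for which such a rough count is enough.

Section \ref{prelim} contains the counting lemma and the polynomial ring. In Section \ref{proof} we define the groups and prove Theorem \ref{main}. Section \ref{final} records an explicit example and two consequences.

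\section{Automorphisms and truncated polynomials}\label{prelim}

\subsection{Counting automorphisms}

\begin{lem}\label{count}
Let $G$ be a finite group with center $Z$. Assume that $G$ is generated by $t,e,v_1,\ldots,v_m$ and that every $v_i$ commutes with $v_1$. Then
$$|\Aut(G)|\le |G:Z|^3\,|C_G(v_1):Z|^{m-1}\,|\Hom(G,Z)|.$$
\end{lem}

\begin{proof}
The automorphism of $G/Z$ induced by $\alpha\in\Aut(G)$ is determined by the cosets $\alpha(t)Z$, $\alpha(e)Z$, $\alpha(v_1)Z,\ldots,\alpha(v_m)Z$. There are at most $|G:Z|^3$ possibilities for the first three. The coset $\alpha(v_1)Z$ determines the subgroup $C_G(\alpha(v_1))$, which has order $|C_G(v_1)|$ and contains all the cosets $\alpha(v_i)Z$. This leaves at most $|C_G(v_1):Z|$ possibilities for each of the other $m-1$ cosets.

If $\alpha$ acts trivially on $G/Z$, then $g\mapsto g^{-1}\alpha(g)$ is a homomorphism $G\to Z$ which determines $\alpha$. Hence the kernel of $\Aut(G)\to\Aut(G/Z)$ has order at most $|\Hom(G,Z)|$.
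\end{proof}

\subsection{A truncated polynomial ring}

Fix a prime $p$. Put $k=3$ if $p\ne 3$ and $k=4$ if $p=3$; all that matters is that $k\ge 3$ and $p\nmid k$. Let $m\ge k$ and $n\ge 1$ be integers. Let $\zeta$ be a primitive complex $p$th root of unity and put
$$R=\Z[\zeta]/p^n\Z[\zeta],\qquad q=|R|=p^{(p-1)n}.$$
The ring $R$ is a free $\Z/p^n\Z$-module. The elements $\zeta^j$ $(0\le j<p)$ generate its additive group and have sum $0$. Since $p\nmid k$, the same is true of the elements $\zeta^{-kj}$ $(0\le j<p)$.

Let $A$ be the quotient of $R[x_1,\ldots,x_m]$ by the ideal generated by $x_1^2,\ldots,x_m^2$ and all monomials of degree $k+1$. Thus $A=A_0\oplus\cdots\oplus A_k$, where $A_j$ is the free $R$-module on the square-free monomials of degree $j$. We will need the numbers
$$d=\sum_{j=0}^{k}\binom mj,\qquad r=\sum_{j=0}^{k-1}\binom mj,\qquad s=\sum_{j=0}^{k-2}\binom{m-1}j .$$
They count, respectively, all the basis monomials of $A$, those of degree less than $k$, and those of degree less than $k$ which are divisible by $x_1$.

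Define $R$-linear maps $t$ and $v_i(\lambda)$ of $A$, for $1\le i\le m$ and $\lambda\in R$, by
$$t\cdot f=\zeta^{j-k}f\quad (f\in A_j),\qquad\qquad v_i(\lambda)\cdot f=(1+\lambda x_i)f\quad (f\in A).$$
The maps $v_i(\lambda)$ commute with each other. Since $x_i^2=0$ and multiplication by $x_i$ raises the degree by one, we also have
\begin{equation}\label{rel}
t^p=1,\qquad v_i(\lambda)v_i(\mu)=v_i(\lambda+\mu),\qquad t\,v_i(\lambda)\,t^{-1}=v_i(\zeta\lambda).
\end{equation}
Therefore $t$ and the $v_i(\lambda)$ generate a group $H$ of automorphisms of the additive group of $A$, and $|H|$ divides $pq^m$.

\section{Proof of Theorem \ref{main}}\label{proof}

Consider the finite $p$-group
$$G=G(m,n)=A\rtimes H,$$
and let $Z$ be its center. We keep the additive notation inside $A$. Write $v_i=v_i(1)$, and let $e$ be the constant polynomial $1\in A$. The group $G$ is non-abelian, because $v_1\cdot e=1+x_1\ne e$. Note that
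$$|G|\ge |A|=q^d\qquad\textrm{and}\qquad |G:A|=|H|\le q^{m+1}.$$

\begin{lem}\label{gen}
The group $G$ is generated by $t,e,v_1,\ldots,v_m$.
\end{lem}

\begin{proof}
Let $K$ be the subgroup generated by these elements. By \eqref{rel}, $K$ contains every $v_i(\zeta^j)$, hence every $v_i(\lambda)$, and so $H\le K$. The $H$-invariant subgroup $K\cap A$ contains the elements $t^j\cdot e=\zeta^{-kj}$, and therefore all of $A_0$. Together with $f$ it contains $v_i\cdot f-f=x_if$ for each $i$. Thus $K\cap A=A$.
\end{proof}

Next we estimate the three quantities in Lemma \ref{count}.

\begin{pro}\label{est}
The following inequalities hold:
$$|G:Z|\le q^{m+1+r},\qquad |C_G(v_1):Z|\le q^{m+1+s},\qquad |\Hom(G,Z)|\le |A|^{(m+2)/n}.$$
\end{pro}

\begin{proof}
The maps $t$ and $v_i(\lambda)$ fix $A_k$ pointwise, so $A_k\le Z$. Since $|A:A_k|=q^r$, the first inequality follows.

An element $f\in A$ commutes with $v_1$ if and only if $x_1f=0$. Hence $C_A(v_1)$ is spanned over $R$ by $A_k$ and the monomials divisible by $x_1$, and $|C_A(v_1):A_k|=q^s$. As $|C_G(v_1):C_A(v_1)|\le |G:A|$, we get the second inequality.

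Since $H$ acts faithfully on $A$, we have $Z\le A$. Each of the $m+2$ generators in Lemma \ref{gen} has $p$ conjugates, not necessarily distinct, whose product is trivial. Indeed,
$$t^p=1,\qquad \sum_{j=0}^{p-1}t^j\cdot e=\sum_{j=0}^{p-1}\zeta^{-kj}=0,\qquad \prod_{j=0}^{p-1}t^jv_it^{-j}=v_i\Big(\sum_{j=0}^{p-1}\zeta^j\Big)=1.$$
A homomorphism from $G$ to $A$ is constant on conjugacy classes, so it sends each generator into $\{f\in A\mid pf=0\}$. This subgroup has order $|A|^{1/n}$, because $A$ is a free $\Z/p^n\Z$-module. The third inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c=3(m+1+r)+(m-1)(m+1+s)$. By Lemma \ref{count}, Lemma \ref{gen} and Proposition \ref{est},
\begin{equation}\label{bound}
|\Aut(G)|\le q^{c}\,|A|^{\frac{m+2}n}=|A|^{\frac cd+\frac{m+2}n}\le |G|^{\frac cd+\frac{m+2}n}.
\end{equation}
The numbers $d$, $r$ and $s$ are polynomials in $m$ of degrees $k$, $k-1$ and $k-2$, and they do not depend on $n$. Since $k\ge 3$, the polynomial $c$ has degree $k-1$. Hence we may fix $m$ with $c/d\le\epsilon/2$. Choose an integer $n_0\ge 2(m+2)/\epsilon$ and put $U_i=G(m,n_0+i)$. Then $|U_i|\ge p^i$, and \eqref{bound} gives $|\Aut(U_i)|\le |U_i|^\epsilon$ for every $i$.
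\end{proof}

\section{Final remarks}\label{final}

One choice of parameters gives \eqref{GJ} for all primes. For $m=30$ we have $(c,d)=(3260,4526)$ if $k=3$, and $(c,d)=(27214,31931)$ if $k=4$. In both cases $c/d<6/7$. Since $\frac67+\frac1{10}<\frac{40}{41}$, inequality \eqref{bound} shows that
$$|\Aut(G(30,n))|<|G(30,n)|^{40/41}\quad\textrm{for every prime $p$ and every } n\ge 320.$$

Let $\phi$ denote Euler's function. It is asked in \cite{GJ} whether $|\Aut(G)|\ge\phi(|G|)^\alpha$ holds for some $\alpha>0$ and all finite groups $G$; see also \cite[Problem 20.26]{Ko}. The negative answer is due to Gan, Omirov and Ruan \cite{GOR}, with $p$-groups for $p\ge 7$. Since $\phi(|G|)\ge |G|/2$ for a $p$-group $G$, Theorem \ref{main} provides counterexamples for every prime.

We may also let $m$ grow. For fixed $p$ and $G=G(m,m^2)$, the number $\log|G|$ has order of magnitude $m^{k+2}$, while the exponent of $|G|$ in \eqref{bound} is $O(1/m)$. For these groups, therefore,
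$$\log|\Aut(G)|=O\big((\log|G|)^{\frac{k+1}{k+2}}\big).$$
In the other direction, J. A. Green's quadratic bound \cite{Gr} in the theorem of W. Ledermann and B. H. Neumann \cite{LN} shows that $\log|\Aut(G)|$ is at least a positive constant times $(\log|G|)^{1/2}$ for all large $p$-groups $G$. So the number in the next question lies between $1/2$ and $5/6$, and it is at most $4/5$ when $p\ne3$.

\begin{quo}
For a fixed prime $p$, what is the infimum of the real numbers $\beta$ such that $\log|\Aut(G)|\le(\log|G|)^\beta$ for infinitely many finite $p$-groups $G$?
\end{quo}

\end{document}
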